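\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title[Induced odd paths with an edge constraint]
{The exact edge inducibility of long odd paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the largest number of induced paths on \(2n-1\) vertices in a
graph with \(m\) edges, for every sufficiently large \(n\) and every \(m\)
that is large in terms of \(n\). The maximum is
\[
 n\left(\frac{m}{2n}\right)^{n}+O_n(m^{n-1}),
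\]
and we give its exact value and all extremal graphs. These are blow-ups of
\(C_{2n}\) in which alternate classes are single vertices and the others
are balanced, with one pendant edge when \(m\) is odd. Wang, Zhao, and Lu
conjectured the leading factor \(4\) in place of \(n\). Their conjecture
holds for five vertices and fails for every odd order from nine onward.
For all \(n\ge3\) we determine the leading coefficient within a factor of
\(2e\), where the earlier bounds left an exponential gap. The main
ingredient is a sharp inequality for weighted set systems. A random
exploration shows that a maximizer is close to a chain of complete
bipartite layers, and its variational conditions then exclude every
exceptional set.
\end{abstract}

\maketitle

\section{Introduction and results}

Let \(\rho(F,m)\) be the largest number of induced copies of \(F\) in a
graph with \(m\) edges. Wang, Zhao, and Lu~\cite{WZL} and Chao, Cohen
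Antonir, Li, and Yu~\cite{CCLY} independently began the systematic study
of this function. Its order of magnitude follows from a theorem of
Alon~\cite{Alon}, so the problem is to find the leading coefficient. For
paths this coefficient was known up to four vertices, and Chao et al.\
remark that they have no good candidate for general paths. We determine
it, together with the exact extremal count, for all sufficiently long
paths of odd order.

Throughout, \(\ell\ge2\), \(n=\ell+1\), and \(P_{2\ell+1}\) is the path on
\(2\ell+1=2n-1\) vertices. Wang, Zhao, and Lu proved
\begin{equation}\label{eq:wzl}
 (4+o(1))\left(\frac m{2n}\right)^n\le\rho(P_{2\ell+1},m)
 \le\frac{m^n}{4\ell^\ell}.
\end{equation}
They conjectured that the lower bound, which comes from a blow-up of the
path itself, is sharp for every \(\ell\ge2\); see \cite[Section~1]{WZL}.
The ratio of the two bounds is exponential in \(\ell\).

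Two neighboring problems were solved recently. When the number of vertices
is prescribed, iterated blow-ups of cycles are extremal for long induced
cycles~\cite{LZZ,Long} and long induced paths~\cite{Long}. When the number
of edges is prescribed and copies need not be induced, Kuang, Sun, Wang,
and Zeng~\cite{KSWZ} determined the leading constants for paths. Neither
result determines the constant in \eqref{eq:wzl}.

Let \(V\) be a finite set, whose elements we call \emph{hubs}, and let
\(\mu\) assign nonnegative weights to its nonempty subsets. A \emph{path}
is a sequence \((S_0,h_1,S_1,\ldots,h_\ell,S_\ell)\) of subsets and
distinct hubs such that \(h_j\in S_i\) exactly when \(j\in\{i,i+1\}\). The
sets \(S_i\) are necessarily distinct. Define
\[
 E(\mu)=\sum_S|S|\,\mu(S),\qquad
 N(\mu)=\sum_{\text{paths}}\ \prod_{i=0}^{\ell}\mu(S_i).
\]
A path and its reversal are counted separately. One should read \(\mu(S)\)
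as a number of vertices with neighborhood \(S\).

\begin{theorem}[Sharp bound for weighted set systems]\label{thm:weighted}
There is an \(\ell_0\) such that, for \(\ell\ge\ell_0\), every weighting
satisfies
\begin{equation}\label{eq:weighted}
 N(\mu)\le2n\left(\frac{E(\mu)}{2n}\right)^n.
\end{equation}
For \(E(\mu)>0\), equality holds exactly when \(\mu\) is constant on the
edges of a cycle of length \(n\) in \(V\) and vanishes on all other sets.
\end{theorem}

We take \(\ell_0\ge4\). Let \(B(a_1,\ldots,a_n)\) be the graph with \(n\)
pairwise nonadjacent hubs \(h_1,\ldots,h_n\) and, for each \(i\) modulo
\(n\), a class of \(a_i\) vertices with neighborhood \(\{h_i,h_{i+1}\}\).
It is a blow-up of \(C_{2n}\) with \(2\sum_i a_i\) edges. An induced
\(P_{2\ell+1}\) contains no two vertices of one class, so it omits exactly
one hub or one class. Hence the number of induced copies is
\begin{equation}\label{eq:construction}
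 a_1\cdots a_n\left(n+\sum_{i=1}^n\frac1{a_i}\right).
\end{equation}

\begin{corollary}[The leading coefficient]\label{cor:asymptotic}
For fixed \(\ell\ge\ell_0\),
\[
 \rho(P_{2\ell+1},m)=(n+o(1))\left(\frac m{2n}\right)^n.
\]
\end{corollary}
\begin{proof}
Theorem~\ref{thm:weighted} and Lemma~\ref{lem:reduction} give the upper
bound. For the lower bound, use \eqref{eq:construction} with
\(a_i=\lfloor m/2n\rfloor\) and supply the remaining edges as isolated
edges.
\end{proof}

In the notation of~\cite{CCLY}, this says that
\(\operatorname{eind}(P_{2\ell+1})=2n/(4n)^n\). The equality case of
Theorem~\ref{thm:weighted} leads to an exact result.

\begin{theorem}[Exact count and extremal graphs]\label{thm:exact}
Let \(\ell\ge\ell_0\), and let \(m\) be sufficiently large in terms of
\(\ell\). Write \(\lfloor m/2\rfloor=a_1+\cdots+a_n\) with integers
\(a_1\le\cdots\le a_n\le a_1+1\). Then
\[
 \rho(P_{2\ell+1},m)=a_1\cdots a_n
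 \left(n+\sum_{i=1}^n\frac1{a_i}
 +\one[m\text{ odd}]\Bigl(\frac1{a_1}+\frac1{a_2}\Bigr)\right).
\]
For even \(m\), the extremal graphs are, apart from isolated vertices, the
graphs \(B\) with these class sizes in any cyclic order. For odd \(m\),
they are obtained from such graphs by attaching a pendant edge at a hub
whose two classes have sizes \(a_1\) and \(a_2\).
\end{theorem}

Our last statement has no restriction on the length.

\begin{theorem}[All odd orders]\label{thm:all}
For every fixed \(\ell\ge2\),
\[
 \max\{4,n\}-o(1)\le\frac{\rho(P_{2\ell+1},m)}{(m/2n)^n}
 \le2\left(1+\frac1\ell\right)^{\ell}n+o(1).
\]
Moreover, \(\rho(P_5,m)=(1+o(1))m^3/54\).
\end{theorem}

Thus the conjecture of~\cite{WZL} is true for \(P_5\) and false for
\(P_9,P_{11},\ldots\), and the upper bound in \eqref{eq:wzl} improves
asymptotically by the factor \(2^{\ell-2}\). We do not compute \(\ell_0\).
For \(3\le\ell<\ell_0\) the coefficient is determined only within the
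factor \(2e\). In particular, the conjecture remains open for \(P_7\),
where the two constructions tie.

The closest earlier inequality is due to Liu and
Wu~\cite[Theorem~1.3]{LW}. Their theorem, proved in order to count odd
cycles in planar graphs, is \eqref{eq:weighted} for all \(n\ge3\) when
\(\mu\) is supported on pairs. Here sets of every size compete, and most
of our proof is spent on excluding them. Its last step uses the weighted
cycle inequality of Lv, Gy\H{o}ri, He, Salia, Tompkins, and Zhu~\cite{Lv}.
Reductions to weights on the neighborhoods of a few vertices of large
degree appear in Cox and Martin~\cite{CM} and in~\cite{KSWZ}. Counting by
successive choices from disjoint sets goes back to Pippenger and
Golumbic~\cite{PG}. It was developed by Kr\'al', Norin, and
Volec~\cite{KNV}, and applied to sets of edges in~\cite{WZL}.

The proof explores a path one vertex at a time, favoring each candidate in
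proportion to the square root of its remaining degree. This loses only a
constant factor, so the total inefficiency of a typical path in a
maximizer is bounded. Comparing explorations with different roots shows
that almost all edges lie between consecutive, nearly complete layers.
With this information at the two ends of the path, the constant factor
becomes \(1+o(1)\), and almost all weight must lie on the pairs of \(n\)
hubs. The variational conditions remove the remaining weight.

\section{Weighted maximizers and their variations}

Write \(I(G)\) for the number of induced copies of \(P_{2\ell+1}\) in
\(G\). Given \(V\subseteq V(G)\), let \(\mu_G(S)\) count the vertices
outside \(V\) whose neighborhood in \(V\) is \(S\). An ordered induced
path \(v_0\cdots v_{2\ell}\) is \emph{standard} if its vertices in \(V\)
are exactly those of odd index. There are at most \(N(\mu_G)\) standard
paths, and \(E(\mu_G)\le e(G)\).

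We use two elementary counts in a graph with at most \(m\) edges. At most
\((2m)^\ell\) ordered paths have a given vertex in a given even position.
For odd \(p\), at most
\begin{equation}\label{eq:edge-count}
 \deg(v_p)(2m)^{\ell-1}
\end{equation}
ordered paths have given \(v_p\) and \(v_{p+1}\), and the same holds with
\(v_{p-1}\) in place of \(v_{p+1}\). In each case, after the other
neighbor of \(v_p\) is chosen if necessary, the unspecified vertices are
covered by a matching.

\begin{lemma}[Reduction to hubs]\label{lem:reduction}
Let \(G\) have at most \(m\) edges, and let \(V\) consist of its vertices
of degree at least \(\varepsilon m\). All but
\(O_\ell(\varepsilon m^n+m^\ell/\varepsilon)\) ordered induced paths are
standard. In particular, the choice \(\varepsilon=m^{-1/2}\) gives
\(2I(G)\le N(\mu_G)+O_\ell(m^{n-1/2})\).
\end{lemma}
\begin{proof}
Since \(|V|\le2/\varepsilon\), at most \(n(2/\varepsilon)(2m)^\ell\) paths
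have a vertex of \(V\) in an even position. By \eqref{eq:edge-count}, at
most \(\ell\varepsilon m(2m)^\ell\) have a vertex outside \(V\) in an odd
position.
\end{proof}

In proving Theorem~\ref{thm:weighted}, we may enlarge \(V\) so that
\(|V|\ge n\), and rescale so that \(E(\mu)=2n\). These weightings form a
simplex, on which \(N\) attains its maximum. We call any weighting that
attains it a \emph{maximizer}. The polynomial \(N\) is multilinear; put
\(D_S=\partial N/\partial\mu(S)\).

\begin{lemma}[Conditions at a maximizer]\label{lem:variations}
A maximizer satisfies \(N\ge2n\) and \(D_S\le N|S|/2\) for every nonempty
\(S\subseteq V\). Equality holds in the latter bound when \(\mu(S)>0\).
\end{lemma}
\begin{proof}
Unit weights on an \(n\)-cycle give \(N=2n\). By homogeneity, \(\mu\)
maximizes \(N/E^n\), whose logarithmic derivative in \(\mu(S)\) is
\(D_S/N-|S|/2\). Every coordinate can be increased, and every positive
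coordinate can be decreased.
\end{proof}

These are the set-system forms of the vertex and profile conditions used
by Xu~\cite[Lemmas~2.3 and~2.4]{Xu} for induced pentagons.

\section{A rooted exploration bound}\label{sec:exploration}

\subsection{The exploration}

Call a set of positive weight a \emph{block}, and let \(\Gamma\) be the
bipartite incidence graph of blocks and hubs. Give each block the weight
\(w(S)=\mu(S)\) and each hub the weight \(w(h)=1\). The degree \(d(z)\) is
the total weight of the neighbors of \(z\). An edge \(xy\) has \emph{mass}
\(w(x)w(y)\), so the total mass is \(E(\mu)\). We write \(w(\cB)\) for the
mass of an edge set \(\cB\). The paths contributing to \(N\) are the
induced paths \(v_0\cdots v_{2\ell}\) of \(\Gamma\) that start at a block.
The weight of a path or segment is the product of its vertex weights.

Put \(T=2\ell-2=2n-4\), and fix an even \emph{root position} \(i\le T\). A
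vertex is \emph{reached by time \(t\)} if it is adjacent to one of
\(v_i,\ldots,v_t\); nothing is reached before time \(i\). Define
\begin{align*}
 X_t&=\{\text{vertices first reached at time }t\},&\beta_t&=w(X_t),\\
 \cE_t&=\{xy\in E(\Gamma):x\in X_t,\ y\text{ is not reached by time }t\},
 &\lambda_t&=w(\cE_t).
\end{align*}
The sets \(\cE_t\) are pairwise disjoint. For \(xy\in\cE_t\) as written,
we call \(x\) its \emph{near end} and \(y\) its \emph{far end}. Let
\(\delta_t(z)\) be the weight of the neighbors of \(z\) not reached by
time \(t\). All these objects depend only on \(v_i,\ldots,v_t\). Since the
path is induced and \(\Gamma\) is bipartite,
\[
 v_{t+1}v_{t+2}\in\cE_t,\qquad
 \beta_{t+1}=\delta_t(v_{t+1}),\qquad \beta_{t+2}=\delta_t(v_{t+2})
 \qquad(i\le t\le T).
\]

Let \(\langle\cdot\rangle\) denote the \(w\)-weighted average over
\(X_t\), and set
\[
 \xi_t(x)=\beta_t\delta_t(x),\qquad Z_t=\langle\sqrt{\xi_t}\rangle,\qquad
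 \sigma_t=\langle(\sqrt{\xi_t}-1)^2\rangle.
\]
Then \(\langle\xi_t\rangle=\lambda_t\) and
\(Z_t=1+(\lambda_t-1-\sigma_t)/2\). Consequently
\begin{equation}\label{eq:Z}
 \begin{gathered}
 Z_t\le\sqrt{\lambda_t},\qquad
 Z_t\le\exp\frac{\lambda_t-1-\sigma_t}2,\\
 |Z_t-1|\le\sqrt{\sigma_t},\qquad \lambda_t\le2+2\sigma_t.
 \end{gathered}
\end{equation}

Starting from \(v_i=S\), choose \(v_{t+1}=x\in X_t\), for
\(t=i,\ldots,T\), with probability
\[
 q_t(x)=\frac{w(x)\sqrt{\xi_t(x)}}{\beta_tZ_t}.
\]
Halt if there is no candidate with \(\xi_t(x)>0\). Choose the last vertex
with probability \(q_{T+1}(x)=w(x)/\beta_{T+1}\). Let \(Q_{i,S}\) be the
resulting law. At each time \(t\le T\) we have
\(w(v_{t+1})/q_t(v_{t+1})=Z_t\sqrt{\beta_t/\beta_{t+1}}\). Thus a final
segment \(\gamma=(v_i,\ldots,v_{2\ell})\) of a path satisfies
\begin{equation}\label{eq:telescope}
 \frac{w(\gamma)}{Q_{i,S}(\gamma)}
 =\mu(S)\sqrt{\beta_i\beta_{T+1}}\prod_{t=i}^TZ_t.
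\end{equation}
Here \(\beta_i=|S|\). Also \(\beta_{T+1}\le\lambda_T\), because
\(v_{T+1}\) is a hub and has weight one.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The lower bound follows from \eqref{eq:wzl} and \eqref{eq:construction}.
For the upper bound normalize \(E(\mu)=2n\) and take \(i=0\). The right
side of \eqref{eq:telescope} is at most
\[
 2\mu(S)|S|\sqrt{\lambda_0\cdots\lambda_{T-1}(\lambda_T/2)^2}
 \le2\mu(S)|S|\left(\frac n\ell\right)^\ell,
\]
by AM--GM on \(2\ell\) numbers with sum at most \(2n\). Summing gives
\(N\le4n(n/\ell)^\ell\), and Lemma~\ref{lem:reduction} applies.

For \(\ell=2\), normalize instead \(E(\mu)=\sum_hd(h)=1\). Suppose that
two hubs have degrees \(d,d'\) and that their common blocks have weight
\(c\). As an ordered pair they contribute
\[
 (d-c)c(d'-c)\le c(\sqrt{dd'}-c)^2\le\frac4{27}(dd')^{3/2}
 \le\frac2{27}dd'(d+d')
\]
to \(N\). Hence \(N\le\frac4{27}\sum_hd(h)^2(1-d(h))\le\frac1{27}\).
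Lemma~\ref{lem:reduction} now gives \(\rho(P_5,m)\le(1+o(1))m^3/54\),
which matches \eqref{eq:wzl}.
\end{proof}

\subsection{Paths through a given block}

Until the end of Section~\ref{sec:sharp}, the letter \(C\) and all
unsubscripted implicit constants are absolute. Put
\[
 \Sigma=\sum_{t=i}^T\sigma_t,\qquad U=E(\mu)-\sum_{t=i}^T\lambda_t.
\]
Thus \(U\) is the mass of the edges lying in no \(\cE_t\) with \(t\le T\).

\begin{lemma}[Rooted domination]\label{lem:domination}
Suppose \(E(\mu)\le2n+1\). The paths with a given final segment \(\gamma\)
starting at \(v_i=S\) have total weight at most
\[
 C\mu(S)|S|\exp(-\Sigma/4)\,Q_{i,S}(\gamma).
\]
For \(i\in\{0,2\}\), the factor \(|S|\) can be replaced by \(\sqrt{|S|}\).
For \(i=0\), one can also replace \(\Sigma\) by \(\Sigma+U\).
\end{lemma}
\begin{proof}
We have \(\sum_{t=i}^T(\lambda_t-1)\le4+i-U\). By \eqref{eq:Z} and
\eqref{eq:telescope},
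\begin{equation}\label{eq:forward}
 \frac{w(\gamma)}{Q_{i,S}(\gamma)}
 \le C\mu(S)\sqrt{|S|\lambda_T}\,\exp\frac{i-U-\Sigma}2.
\end{equation}
Each \(\lambda_t\) is at most \(2+2\Sigma\), so any fixed power of it is
absorbed by \(\exp(-\Sigma/4)\). This settles \(i=0\). For \(i=2\), the
missing edge \(v_1v_0\) belongs to \(\cE_2\), so the completions have
total weight at most \(\lambda_2\).

For \(i\ge4\), explore \(v_{i-1},\ldots,v_0\) by the same rule, now
regarding every neighbor of \(\gamma\) as already reached. The first
candidate set is \(X_i\), and its normalizing factor is at most
\(\sqrt{\lambda_i}\). The next \(i-2\) steps have disjoint edge sets, none
of whose endpoints is adjacent to \(\gamma\). Their total mass is
therefore at most \(U\). Let \(\Sigma'\) be the sum of \(\sigma\) over
these steps. The computation in \eqref{eq:telescope} bounds the weight of
a completion, divided by its probability, by
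\[
 \sqrt{|S|\lambda_i(2+2\Sigma')}\,\exp\frac{U-(i-2)-\Sigma'}2
 \le C\sqrt{|S|\lambda_i}\,\exp\frac{U-i}2.
\]
The right side also bounds the total weight of the completions. Multiply
it by \eqref{eq:forward}.
\end{proof}

Let \(N_i(S)\) be the weight of the paths with \(v_i=S\). Summing over
\(\gamma\) and using reversal, we obtain, whenever \(E(\mu)\le2n+1\) and
\(S\) is a block,
\begin{equation}\label{eq:rooted}
 D_S\le Cn|S|,\qquad
 N_i(S)\le C\mu(S)\sqrt{|S|}\quad\text{for }i\in\{0,2,T,2\ell\}.
\end{equation}
A singleton can occur only at an end of a path, and hence has
\(D_S=O(1)\). By Lemma~\ref{lem:variations}, for large \(n\)
\begin{equation}\label{eq:no-singletons}
 \text{every block of a maximizer has at least two hubs.}
\end{equation}

\section{The layer structure of a maximizer}

In this section and the next, \(\mu\) is a maximizer. The notation
\(o(\cdot)\) refers to \(n\to\infty\), uniformly in \(V\) and \(\mu\). Let
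\(\PP\) choose a path in proportion to its weight. Let \(Q_i\) be the
exploration from position \(i\) in which the root \(S\) has probability
\(\mu(S)|S|/2n\). Since \(N\ge2n\), Lemma~\ref{lem:domination} gives
\begin{equation}\label{eq:domination}
 \PP(\gamma)\le C\exp(-\Sigma/4)\,Q_i(\gamma)
\end{equation}
for every final segment \(\gamma\). In particular \(\EE\Sigma=O(1)\) for
every root position. For \(i=0\), the same lemma also gives
\(\EE U=O(1)\). The symbol \(\EE\) without a subscript always refers to
\(\PP\).

\subsection{The actual edge is a typical candidate}

\begin{lemma}[Sampling]\label{lem:sampling}
Fix a root position \(i\).
\begin{enumerate}
\item[(a)] For \(0<\varepsilon\le1\), the expected number of \(t\in[i,T]\)
with \(|\sqrt{\beta_t\beta_{t+1}}-1|>\varepsilon\) is
\(O(\varepsilon^{-2})\).
\item[(b)] Let \(J\subseteq[i,T]\) be a fixed set of times, and let
\(\cB_t\subseteq\cE_t\) be determined by \(v_i,\ldots,v_t\). Then
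\[
 \EE\sum_{t\in J}\one[v_{t+1}v_{t+2}\in\cB_t]
 =\EE\sum_{t\in J}w(\cB_t)+O(\sqrt{|J|}).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{eq:bad-step}
 q_t\bigl(\{x:|\sqrt{\xi_t(x)}-1|>\varepsilon\}\bigr)
 \le4\sigma_t/\varepsilon^2.
\end{equation}
This is trivial if \(\sigma_t>1/4\). Otherwise \(Z_t\ge1/2\), and on the
indicated set \(\sqrt{\xi_t}\le2\varepsilon^{-2}(\sqrt{\xi_t}-1)^2\).
Now \(\beta_t\beta_{t+1}=\xi_t(v_{t+1})\), and
\(\Sigma_t=\sigma_i+\cdots+\sigma_t\) is known before \(v_{t+1}\) is
chosen. By \eqref{eq:domination}, the expectation in (a) is at most
\[
 4C\varepsilon^{-2}\,\EE_{Q_i}\sum_t\sigma_t\exp(-\Sigma_t/4)
 \le16C\varepsilon^{-2}.
\]

For (b), consider functions \(f_t:X_t\to[0,1]\) determined by the past, at
\(|J|\) fixed times in \([i,T+1]\). Under \(Q_i\), the sum of
\(f_t(v_{t+1})-\sum_xq_t(x)f_t(x)\) is a martingale with second moment at
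most \(|J|\); terms after a halt are set to zero. By
\eqref{eq:domination}, its expected absolute value under \(\PP\) is
\(O(\sqrt{|J|})\). The \(q_t\)-average of \(f_t\) equals
\(\langle f_t\rangle\) at time \(T+1\). At earlier times the two differ by
at most
\[
 \langle|\sqrt{\xi_t}/Z_t-1|\rangle
 \le|1-Z_t|+\langle|\sqrt{\xi_t}-1|\rangle\le2\sqrt{\sigma_t}.
\]
Cauchy--Schwarz and \(\EE\Sigma=O(1)\) therefore give
\begin{equation}\label{eq:martingale}
 \EE\sum_tf_t(v_{t+1})=\EE\sum_t\langle f_t\rangle+O(\sqrt{|J|}).
\end{equation}

Let \(g_t(x)\) be the proportion, by mass, of the edges of \(\cE_t\) with
near end \(x\) that belong to \(\cB_t\), or zero if there are no such
edges. Apply \eqref{eq:martingale} at the times \(t+1\) to
\(y\mapsto\one[v_{t+1}y\in\cB_t]\), whose average is \(g_t(v_{t+1})\).
Then apply it at the times \(t\) to \(g_t\). Finally,
\(w(\cB_t)=\langle\xi_tg_t\rangle\) differs from \(\langle g_t\rangle\) by
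at most \(\langle|\xi_t-1|\rangle\le\sigma_t+2\sqrt{\sigma_t}\).
\end{proof}

\subsection{Comparison of two roots}

The next lemma says that few neighbors of a typical path vertex
\(v_{t+2}\) are reached before time \(t\).

\begin{lemma}[Early neighbors]\label{lem:early}
Take root position zero, and fix \(0<\eta<1\). The expected number of
\(t\in[0,T]\) with
\begin{equation}\label{eq:early}
 d(v_{t+2})-\delta_{t-1}(v_{t+2})>\eta\beta_t
\end{equation}
is \(o(n)\).
\end{lemma}
\begin{proof}
Fix \(\varepsilon>0\) small compared with \(\eta\), and a large even
integer \(K\). Consider the windows \(J=[i,i+K-1]\), where \(K\mid i\) and
\(i+K+2\le T\). They cover all but \(O(K)\) times. In a given window, use
primes for the objects defined with root position \(i\). Note that
\(X_t'\supseteq X_t\).

\emph{Layer weights in a window.} Call \(J\) \emph{steady} if
\(|\sqrt{\beta_t\beta_{t+1}}-1|\le\varepsilon/K\) for \(i\le t\le i+K+2\).
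If \(p_J\) is the probability that this fails, then
\(\sum_Jp_J=O(K^2/\varepsilon^2)\) by Lemma~\ref{lem:sampling}(a). Put
\(b_t=\beta_i\) for even \(t\) and \(b_t=1/\beta_i\) for odd \(t\). In a
steady window, \(\beta_t=(1+O(\varepsilon))b_t\) for \(i\le t\le i+K+3\).

Call \(t\in J\) \emph{accurate} if \(J\) is steady and
\(\beta_s'\beta_{s+1}'\le(1+\varepsilon)^2\) for \(s=t\) and \(s=t+2\).
Since \(\beta_s'\ge\beta_s\) for every \(s\ge i\), there is an absolute
\(c\) such that
\begin{equation}\label{eq:accurate}
 |\beta_t'-b_t|\le c\varepsilon b_t,\qquad
 |\beta_{t+2}'-b_t|\le c\varepsilon b_t
\end{equation}
at accurate times. By Lemma~\ref{lem:sampling}(a) with root \(i\), the
expected number of inaccurate times in \(J\) is
\(O(\varepsilon^{-2}+Kp_J)\).

Call \(xy\in\cE_t'\) \emph{stray} if \(t\) is inaccurate or
\(|\delta_t'(y)-\beta_t'|>3c\varepsilon\beta_t'\). The second condition is
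determined by \(v_i,\ldots,v_t\). By \eqref{eq:accurate}, the actual edge
satisfies it only at inaccurate times. Lemma~\ref{lem:sampling}(b) and
\(\lambda_t'\le2+2\sigma_t'\) show that the stray edges of the window have
expected mass \(O(R_J)\), where
\[
 R_J=\varepsilon^{-2}+Kp_J+\sqrt K.
\]
Any other edge \(xy\in\cE_t'\) satisfies
\(\delta_t'(y)=(1+O(\varepsilon))b_t\) and \(b_t/2\le\beta_t'\le2b_t\).

\emph{Neighbors reached within the window.} Call \(xy\in\cE_t'\)
\emph{late} if
\[
 d(y)-\delta_{t-1}'(y)>\eta\beta_t'/2.
\]
This condition is also determined by \(v_i,\ldots,v_t\). Fix \(y\), and
consider the edges with far end \(y\) in \(\bigcup_{t\in J}\cE_t'\). Let
\(m_y\) be their mass and \(r_y\) the mass of the stray ones. Their times
have one parity, so \(b_t\) has a common value \(b\). For any of these
times \(t\), the edges at earlier times have mass exactly
\(w(y)(d(y)-\delta_{t-1}'(y))\).

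Suppose that one of the edges is late and not stray. Then
\(m_y\ge\eta bw(y)/4\). Let \(t_0\) and \(t_1\) be the first and last
times with an edge that is not stray. The edges at times in \((t_0,t_1]\)
have mass
\[
 w(y)\bigl(\delta_{t_0}'(y)-\delta_{t_1}'(y)\bigr)
 =O(\varepsilon)bw(y)=O(\varepsilon/\eta)m_y.
\]
The edges at time \(t_0\) have mass at most \(2bw(y)\). If they are late,
then \(r_y\ge\eta bw(y)/4\), since all earlier edges are stray. Their mass
is then at most \(8r_y/\eta\).

Sum over \(y\), using \(\EE\sum_ym_y=O(K)\), and add the stray edges
themselves. The late edges have expected mass
\(O((\varepsilon K+R_J)/\eta)\). By Lemma~\ref{lem:sampling}(b), this also
bounds the expected number of \(t\in J\) at which the actual edge is late.

\emph{Neighbors reached before the window.} Consider a neighbor of
\(v_{t+2}\) that is reached by time \(t-1\) from root zero but not from
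root \(i\). It belongs to \(X_t'\setminus X_t\) if it is adjacent to
\(v_t\), and to \(X_{t+2}'\setminus X_{t+2}\) otherwise. Hence, if \(t\)
is accurate and the actual edge is not late, the left side of
\eqref{eq:early} is at most
\[
 \eta\beta_t'/2+(\beta_t'-\beta_t)+(\beta_{t+2}'-\beta_{t+2})
 =(\eta/2+O(\varepsilon))\beta_t\le\eta\beta_t.
\]
Summing over the windows bounds the expectation in the lemma by
\[
 O\left(\frac n\eta\Bigl(\varepsilon+\frac1{\varepsilon^2K}
 +\frac1{\sqrt K}\Bigr)\right)+O_{K,\varepsilon,\eta}(1).
\]
Divide by \(n\). Let \(n\to\infty\), then \(K\to\infty\), and finally
\(\varepsilon\to0\).
\end{proof}

\subsection{Consecutive layers}

From now on the root position is zero. An edge is \emph{consecutive} if it
joins \(X_t\) to \(X_{t+1}\) for some \(t\in[0,T]\).

\begin{lemma}[Almost all edges are consecutive]\label{lem:consecutive}
The nonconsecutive edges have expected mass \(o(n)\).
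\end{lemma}
\begin{proof}
Fix \(0<\eta\le1/3\). Call \(xy\in\cE_t\), with \(1\le t\le T\),
\emph{sound} if
\[
 d(y)\le3\delta_t(y),\qquad d(x)-\delta_{t-2}(x)\le2\eta d(x).
\]
Suppose that \eqref{eq:early} fails at \(t-1\) and \(t\), and that
\(\beta_s\le\frac32\beta_{s+2}\) for \(s=t-1,t\). Then the actual edge is
sound, because
\begin{gather*}
 d(v_{t+2})\le\eta\beta_t+\beta_t+\beta_{t+2}\le3\beta_{t+2},\\
 d(v_{t+1})-\delta_{t-2}(v_{t+1})\le\eta\beta_{t-1}
 \le2\eta\beta_{t+1}\le2\eta d(v_{t+1}).
\end{gather*}
Let \(u\) be the mass of all edges of \(\Gamma\) that are not sound.
Lemmas~\ref{lem:sampling} and~\ref{lem:early}, together with
\(\EE(U+\lambda_0)=O(1)\), give \(\EE u=o(n)\).

Let \(y\) be the far end of some sound edge. If \(y\) is also the near end
of a sound edge, say \(y\in X_\tau\), then the nonconsecutive sound edges
with far end \(y\) occur at times at most \(\tau-2\). Their mass is at
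most \(2\eta w(y)d(y)\). Otherwise, take the last time \(t\) at which
\(y\) is the far end of a sound edge. No edge from \(y\) to a vertex
unreached at time \(t\) is sound, and these edges have mass at least
\(w(y)d(y)/3\). Thus the sum of \(w(y)d(y)\) over vertices of the second
kind is at most \(6u\).

Since \(\sum_yw(y)d(y)=4n\), the nonconsecutive edges have mass at most
\(7u+8\eta n\). As \(\eta\) is arbitrary, the lemma follows.
\end{proof}

A block \(S\) is \emph{\(\zeta\)-clean} if
\[
 \bigl||S|\mu(S)-2\bigr|\le\zeta,\qquad
 \bigl||S|d(h)-4\bigr|\le\zeta\quad\text{for every }h\in S.
\]

\begin{proposition}[Clean ends]\label{prop:clean}
For some \(\zeta=o(1)\), both \(v_0\) and \(v_T\) are \(\zeta\)-clean with
probability \(1-o(1)\).
\end{proposition}
\begin{proof}
Use Lemmas~\ref{lem:sampling}(a) and~\ref{lem:consecutive} and Markov's
inequality to fix one reference path with the following properties. Its
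nonconsecutive edges have mass \(o(n)\), it has \(\Sigma=O(1)\), and
\(\beta_t\beta_{t+1}\le1+n^{-1/4}\) for all but \(O(\sqrt n)\) times. Let
\(\lambda_t^\circ\le\lambda_t\) be the mass between \(X_t\) and
\(X_{t+1}\). Since \(\sum_t|\lambda_t-1|=O(\sqrt n)\), we have
\(\sum_t|\lambda_t^\circ-1|=o(n)\).

Choose \(\theta\ge1/n\) tending to zero sufficiently slowly. The last sum
and the nonconsecutive mass are then at most \(\theta n\), and all but
\(\theta n\) times \(t\in[0,T]\) are \emph{good}, meaning that
\[
 1-\theta\le\lambda_t^\circ\le\beta_t\beta_{t+1}\le1+\theta
\]
and the nonconsecutive edges meeting \(X_t\) have mass at most \(\theta\).
The layers of blocks are those with odd \(t\). Retain the ones for which
\(t-2,t-1,t,t+1\) are all good. The edges at all blocks outside the
retained layers have mass \(O(\theta n)\).

Put \(M=\theta^{-1/2}\), and consider a retained layer \(X_t\). The
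nonadjacent pairs between \(X_t\) and the hub set
\(S=X_{t-1}\cup X_{t+1}\) have mass at most \(4\theta\). The positive
integers \(\beta_{t-1}\) and \(\beta_{t+1}\) have ratio \(1+O(\theta)\).

If one of these integers is at most \(M\), they have a common value \(r\).
Each block of \(X_t\) other than \(S\) misses a hub of \(S\) or has a
nonconsecutive edge. Such blocks have total weight at most \(5\theta\), so
\(\mu(S)=1/r+O(\theta)\). Goodness of the four times also gives
\(d(h)=2/r+O(\theta)\) for every \(h\in S\). Since \(|S|=2r\), the block
\(S\) is \(\zeta\)-clean for \(\zeta=C\sqrt\theta\). The edges at the other
blocks of \(X_t\) of size at most \(M\) have mass at most \(5\theta M\).

If both integers exceed \(M\), then a block of size at most \(M\) misses
more hubs of \(S\) than its own size. The edges at such blocks of \(X_t\)
have mass at most \(4\theta\).

It follows that \(\sum\mu(S)|S|=O(\sqrt\theta\,n)\), where the sum is over
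all blocks of size at most \(M\) that are not \(\zeta\)-clean. On the
other hand, \(\sum_{|S|>M}\mu(S)\sqrt{|S|}\le2n/\sqrt M\). The second
bound in \eqref{eq:rooted} and \(N\ge2n\) complete the proof.
\end{proof}

\section{The sharp inequality and its equality case}\label{sec:sharp}

\subsection{Concentration on \texorpdfstring{\(n\)}{n} hubs}

\begin{proposition}\label{prop:concentration}
There is a set \(H\) of \(n\) hubs such that \(\sum\mu(S)|S|=o(1)\), where
the sum is over all blocks other than the two-element subsets of \(H\).
\end{proposition}
\begin{proof}
\emph{An exploration with vanishing loss.} Choose the first edge
\(v_0v_1\) with probability \(\mu(v_0)/2n\), remove \(v_0\) from \(X_1\),
and continue as in Section~\ref{sec:exploration}. Denote this law by
\(Q\). In this proof the quantities at time one refer to the reduced set
\(X_1\). The edge set \(\cE_1\) is unchanged, since \(\delta_1(v_0)=0\).
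Put \(\Sigma^*=U+\sigma_1+\cdots+\sigma_T\). As \(T=2n-4\), the
computation in \eqref{eq:telescope} gives
\[
 \frac{w(\gamma)}{Q(\gamma)}
 =2n\sqrt{\beta_1\beta_{T+1}}\prod_{t=1}^TZ_t
 \le2n\sqrt{\beta_1\beta_{T+1}}\,\exp\frac{4-\lambda_0-\Sigma^*}2.
\]
If \(v_0\) and \(v_T\) are \(\zeta\)-clean, then by
\eqref{eq:no-singletons}
\begin{gather*}
 \lambda_0=\sum_{h\in v_0}d(h)\ge4-\zeta,\qquad
 \beta_1=d(v_1)-\mu(v_0)\le\frac{2+2\zeta}{|v_0|}\le1+\zeta,\\
 \beta_{T+1}\le d(v_{T+1})-\mu(v_T)\le1+\zeta.
\end{gather*}
On this event,
\(\PP(\gamma)\le(1+o(1))\sqrt{\beta_1}\exp(-\Sigma^*/2)Q(\gamma)\). Thus
\(\beta_1^{-1/2}\exp(\Sigma^*/2)\) is at least \(1-o(1)\) on the event,
and its \(\PP\)-integral over the event is at most \(1+o(1)\). By
Proposition~\ref{prop:clean}, there is consequently a set \(\mathcal A\)
of paths with \(\PP(\mathcal A)=1-o(1)\) on which, uniformly,
\begin{equation}\label{eq:tight}
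 |v_0|=2,\qquad\beta_1=1+o(1),\qquad\Sigma^*=o(1),\qquad
 \PP\le(1+o(1))Q,
\end{equation}
and \(v_0\) is \(\zeta\)-clean. We shall twice remove a set of probability
\(o(1)\) from \(\mathcal A\).

By \eqref{eq:bad-step}, the \(Q\)-probability that
\(|\sqrt{\beta_t\beta_{t+1}}-1|>1/10\) at some time when
\(\sigma_1+\cdots+\sigma_t\le\kappa\) is at most \(400\kappa\). We may
therefore assume on \(\mathcal A\) that
\[
 0.81\le\beta_t\beta_{t+1}\le1.21\qquad(1\le t\le T).
\]
For even \(t\), the number \(\beta_t\) is a positive integer. Since
\(\beta_1=1+o(1)\) and \(1.21/0.81<2\), induction gives \(\beta_t=1\) for
even \(t\in[2,T]\), and \(0.81\le\beta_t\le1.21\) for odd \(t\le T+1\).
Write \(v_0=\{h_0,v_1\}\). The hubs reached by time \(T\) form the
\(n\)-element set
\[
 H=\{h_0,v_1,v_3,\ldots,v_{T+1}\}.
\]

\emph{Hubs outside \(H\).} For odd \(t<T\), let \(F_t\) consist of the
blocks of \(X_t\) containing a hub \(y\) that is unreached at time \(t\)
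and has \(\delta_t(y)<1/2\). On \(\mathcal A\) we have
\(v_{t+1}\notin F_t\), since its only unreached hub is \(v_{t+2}\) and
\(\beta_{t+2}\ge0.81\). The inequality \((1-q)\exp(q)\le1\) gives
\[
 \EE_Q\prod_{t\text{ odd}}\one[v_{t+1}\notin F_t]\exp(q_t(F_t))\le1.
\]
By \eqref{eq:tight}, we may also assume that \(\sum_tq_t(F_t)=o(1)\) on
\(\mathcal A\). Now \(\xi\le4(\sqrt\xi-1)^2+2\sqrt\xi\) for all
\(\xi\ge0\). The edges of \(\cE_t\) with near end in \(F_t\) therefore
have mass at most \(4\sigma_t+2Z_tq_t(F_t)\). Mark these edges, for all
odd \(t<T\), and mark the edges counted by \(U\). The marked mass is
\(o(1)\).

Each hub \(y\notin H\) meets marked edges of mass at least
\(\min\{d(y),1/2\}\). Indeed, if \(d(y)<1/2\), all its edges are marked.
Otherwise take the last \(t\le T\) with \(\delta_t(y)\ge1/2\); all edges
from \(y\) to blocks unreached at that time are marked. Hence
\begin{equation}\label{eq:outside}
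 \sum_{y\notin H}d(y)=o(1).
\end{equation}

\emph{Blocks with at least three hubs.} Let \(|S|\ge3\). If \(S\) is not
reached by time \(T\), then \(S\cap H\subseteq\{h_0,v_{T+1}\}\), so at
least a third of its hubs lie outside \(H\). By \eqref{eq:outside}, the
edges at these blocks have mass \(o(1)\).

Suppose next that \(S\in X_t\) with \(t<T\). Its reached hubs at that time
are \(v_t\) and possibly \(h_0\). Unless \(S\) is a triple containing
\(h_0\), we have \(\delta_t(S)\ge\max\{2,|S|/2\}\). Then
\(\xi_t(S)\ge1.62\) and \(|S|\le C(\sqrt{\xi_t(S)}-1)^2\). The edges at
these blocks have total mass \(O(\Sigma^*)=o(1)\).

Only the triples containing \(h_0\) remain. On \(\mathcal A\) we have
\(d(h_0)\le3\), so \eqref{eq:rooted} shows that the paths of
\(\mathcal A\) with any given \(h_0\) have probability \(O(1/n)\). Choose
four paths in \(\mathcal A\) with different hubs \(h_0\). Every triple
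avoids one of these four hubs. Applying the preceding estimates to each
path gives \(\sum_{|S|\ge3}\mu(S)|S|=o(1)\). Together with
\eqref{eq:no-singletons} and \eqref{eq:outside} for any one path, this
proves the proposition.
\end{proof}

\subsection{Removal of the exceptional blocks}

We need the following result of Lv et al.~\cite[Theorem~2]{Lv}, restated
with its equality case in \cite[Lemma~3.5]{LW}.

\begin{theorem}[Weighted cycle inequality]\label{thm:cycle}
Let \(n\ge3\), and give the edges of a finite complete graph nonnegative
weights with sum \(n\). The sum, over all cycles of length \(n\), of the
product of their edge weights is at most one. Equality holds exactly for
unit weights on one such cycle.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Take \(H\) from Proposition~\ref{prop:concentration}, and call a block
\emph{exceptional} if it is not a pair in \(H\). Suppose that an
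exceptional block \(S\) exists. Let \(\kappa=o(1)\) be the mass of the
edges at all exceptional blocks. We split \(D_S\) into three parts.

First, multiply every exceptional weight by \(1/\kappa\). The new
weighting has \(E\le2n+1\), so \eqref{eq:rooted} applies to it. Every term
of \(D_S\) that involves another exceptional block has been multiplied by
at least \(1/\kappa\). In the original weighting, these terms sum to at
most \(C\kappa n|S|\). Second, the paths with \(S\) at an end contribute
\(O(\sqrt{|S|})\), again by \eqref{eq:rooted}.

In every remaining path, \(S\) is interior and all other blocks are pairs
in \(H\). The path then uses all hubs of \(H\) but one, and both end
blocks contain the omitted hub. If \(h,h'\) are the two path hubs in
\(S\), the other blocks form a Hamilton path of \(H\) from \(h\) to
\(h'\). Let \(R(h,h')\) be the total product weight of such Hamilton
paths. Adding the pair \(\{h,h'\}\) closes each one to a Hamilton cycle.
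This cycle gives \(2n\) terms of \(N\), one for each omitted hub and
direction. Lemma~\ref{lem:variations}, which applies even if
\(\mu(\{h,h'\})=0\), gives
\[
 2nR(h,h')\le D_{\{h,h'\}}\le N.
\]
If \(|S\cap H|=2\), the third part of \(D_S\) is thus at most \(N\). If
\(|S\cap H|=3\), the omitted hub belongs to \(S\) and determines \(h,h'\),
so the third part is at most \(6\cdot N/2n\le N\). In all other cases it
is zero. As \(S\) is exceptional, a nonzero third part requires
\(|S|\ge3\). Altogether,
\[
 D_S\le\left(\frac13+o(1)\right)N|S|.
\]
For large \(n\) this contradicts \(D_S=N|S|/2\).

Hence \(\mu\) is supported on the pairs in \(H\), with total weight \(n\),
and \(N\) is \(2n\) times the total weight of the Hamilton cycles of
\(H\). Theorem~\ref{thm:cycle} gives \(N\le2n\) and identifies every
maximizer as a cycle with unit weights. Homogeneity completes the proof.
\end{proof}

\section{The exact count at every large number of edges}

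\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Here \(\ell\ge\ell_0\) is fixed, \(m\to\infty\), and constants may depend
on \(\ell\). Put \(a=m/2n\), and let \(G\) be extremal, so that
\(I(G)\ge(n+o(1))a^n\). Since isolated edges may be added, no graph with
at most \(m\) edges has more copies than \(G\).

\emph{A bounded set of hubs.} Fix \(\varepsilon>0\) so small that the
error in Lemma~\ref{lem:reduction} is at most \(a^n\) for large \(m\), and
put \(L=\lceil2/\varepsilon\rceil\). A graph with at most \(m\) edges and
at least \(a^n\) copies has at least \(a^n\) standard paths. Some vertex
is the first vertex of at least \(a^n/2m\) of them. Add a new vertex
joined exactly to its neighboring hubs. This uses at most \(L\) edges and
creates at least \(a^n/2m=\Theta(m^\ell)\) copies.

By \eqref{eq:edge-count}, an edge whose ends both have degree below \(cm\)
lies in \(O(cm^\ell)\) copies. For a small constant \(c>0\), the graph
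\(G\) has fewer than \(L\) such edges, since otherwise we could delete
\(L\) of them and gain by the preceding operation. Now let \(V\) consist
of the vertices of degree at least \(cm\). Then \(|V|=O(1)\), only
\(O(1)\) edges miss \(V\), and all vertices outside \(V\) have bounded
degree. A nonstandard path has a vertex of \(V\) in an even position or
uses an edge missing \(V\). There are \(O(m^\ell)\) such paths.

It follows that \(N(\mu_G/a)\ge2n-o(1)\) and \(E(\mu_G/a)\le2n\). Since
\(|V|\) is bounded, compactness and Theorem~\ref{thm:weighted} show that
\(\mu_G/a\) is within \(o(1)\) of the unit weighting of an \(n\)-cycle.
Every vertex of \(V\) has linear degree, so this cycle spans \(V\). If two
hubs were adjacent in \(G\), each standard path would omit one of them,
giving \(I(G)\le(2+o(1))a^n\). Thus \(V\) is independent.

\emph{The possible neighborhoods.} Call a vertex outside \(V\)
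\emph{regular} if its neighborhood in \(V\) is an edge of the cycle.
Adding a regular vertex of degree two creates \((n+o(1))a^\ell\) copies.

Let \(u\notin V\) have neighborhood \(S\) in \(V\). Since \(u\) has
bounded degree, \eqref{eq:edge-count} shows that it occupies an odd
position in \(O(m^{\ell-1})\) paths. A nonstandard path with \(u\) in an
even position has a second even position filled from a bounded set, namely
\(V\) together with the neighbors of the ends of the edges missing \(V\).
Choose that vertex and the neighbor of \(u\) toward it, and cover the rest
by \(\ell-1\) edges. These paths also number \(O(m^{\ell-1})\). Hence
\(u\) lies in at most \((D_S/2+o(1))a^\ell\) copies, where \(D_S\) is
evaluated at the unit cycle and \(D_\varnothing=0\).

At the unit cycle, a singleton has \(D_S=4\). If \(|S|\ge2\) and \(S\) is
not an edge of the cycle, then \(S\) cannot be an end block. As an
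interior block it must consist of an edge of the cycle and the omitted
hub, so \(D_S\le6\). Since \(n\ge5\), replacing a vertex with such a
neighborhood by a regular vertex would increase \(I(G)\). Thus no such
vertex exists.

Call an edge \emph{extra} unless it joins a regular vertex to \(V\). An
extra edge missing \(V\) lies in \(O(m^{\ell-1})\) copies. Any other extra
edge ends at a vertex with a single hub neighbor, and lies in at most
\((2+o(1))a^\ell\) copies. Two extra edges could be traded for a regular
vertex at a gain of at least \((n-4-o(1))a^\ell\). By parity, there is no
extra edge when \(m\) is even and exactly one when \(m\) is odd. In the
latter case it is a pendant edge at a hub, because such an edge creates
\((2+o(1))a^\ell\) copies.

\emph{The class sizes.} Apart from isolated vertices and the possible
pendant edge, \(G\) is now \(B(x_1,\ldots,x_n)\) for positive integers
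\(x_i\) with sum \(\lfloor m/2\rfloor\). A copy through the pendant edge
runs around the cycle and uses every class except one of the two at its
hub. With \eqref{eq:construction}, this gives
\[
 I(G)=x_1\cdots x_n\left(n+\sum_{i=1}^n\frac{c_i}{x_i}\right),
\]
where \(c_i=2\) for the two classes at the pendant edge, if there is one,
and \(c_i=1\) otherwise. If \(x_i\ge x_j+2\), moving one vertex from class
\(i\) to class \(j\) increases this expression by at least
\[
 \bigl(n(x_i-x_j-1)+c_i-c_j\bigr)\prod_{k\ne i,j}x_k>0.
\]
The sizes therefore differ by at most one. Among these choices, the
expression is largest exactly when the coefficients \(c_i=2\), if present,
are attached to classes of sizes \(a_1\) and \(a_2\). This proves the
formula and the classification.
\end{proof}

\end{document}
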